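\documentclass[runningheads,a4paper]{llncs}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\Fbar{\overline{\mathbb F}_p}
\newcommand\NP{\mathsf{NP}}
\newcommand\hhn{\mathtt{H_2N}}
\newcommand\hhnsq{\mathtt{H_2N}^{\square}}
\newcommand\Good{\mathcal G}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Tr{Tr}

\title{The Multivariate Resultant is as Hard as its\\B\'ezout Number in any Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Multivariate Resultant is as Hard as its B\'ezout Number}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A system of $N$ forms in $N$ variables has a nonzero root exactly when its resultant vanishes. Grenet, Koiran and Portier proved that testing this condition is $\NP$-hard in every characteristic. Over finite prime fields their systems have unbounded degree, and they asked whether degree $2$ suffices. We show that it does, and that the reduction can be almost lossless: a $k$-CNF formula with $n$ variables and $m$ clauses reduces deterministically to a single resultant of $n+O(m/\log m)$ quadrics with coefficients $0,\pm1$. Our main result is that, under the strong exponential time hypothesis, the resultant of $N$ forms of degree at most $d$ cannot be tested for zero in time $O((d-\varepsilon)^N)$, for any $d\ge2$, any $\varepsilon>0$ and in any characteristic. We also show that it is $\NP$-hard to tell whether the resultant of integer quadratic trinomials is $0$ or $\pm1$, so that one reduction serves all characteristics at once. Finally, we reduce arbitrary homogeneous systems to square systems deterministically, which addresses a second question of the same authors.
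\end{abstract}

\section{Introduction}

Elimination theory attaches to $N$ forms in $N$ variables a single polynomial in their coefficients, the resultant, which detects a common zero in projective space. For linear forms it is the determinant, and for two binary forms it is the determinant of Sylvester's matrix. Both are easy to compute. For $N$ forms of degree at most $d\ge2$, vanishing of the resultant can be tested by linear algebra on Macaulay matrices of size $d^{O(N)}$ \cite{Mac02,Laz81}. This is polynomial in the \emph{B\'ezout number} $d^N$. The subject of this paper is whether one can go below the B\'ezout number.

We write $\FF_p$ for the prime field of characteristic $p$, with $\FF_0=\QQ$, and $\Fbar$ for its algebraic closure. A root is \emph{nontrivial} if it is not the zero vector. A system of forms is \emph{square} if it has as many forms as variables.

\begin{definition}
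The \emph{resultant} $\Res$ of $N$ forms of given positive degrees in $N$ variables is the irreducible integer polynomial in their coefficients, unique up to sign, with the following property \cite{Jou91}: over any algebraically closed field, it vanishes at a system if and only if the system has a nontrivial root.
\end{definition}

A square system with integer coefficients therefore has a nontrivial root in characteristic $p$ if and only if $\Res\equiv0\pmod p$. It has no nontrivial root in any characteristic if and only if $\Res=\pm1$.

\begin{definition}
The problem $\hhn(\FF_p)$ is to decide whether given forms of positive degree over $\FF_p$ have a nontrivial common root over $\Fbar$. Its restriction to square systems, which is the problem of testing the resultant for zero, is denoted by $\hhnsq(\FF_p)$. Forms are given as lists of monomials.
\end{definition}

Canny placed these problems in polynomial space \cite{Can88}. In characteristic zero they lie in $\mathsf{AM}$ under the generalized Riemann hypothesis, by a theorem of Koiran \cite{Koi96}. Andrews, Garg and Schost recently placed them in the counting hierarchy in every characteristic \cite{AGS26}.

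The closest earlier work is that of Grenet, Koiran and Portier \cite{GKP10} (see also the journal version \cite{GKP13}). Their main theorem states that $\hhnsq(\FF_p)$ is $\NP$-hard under deterministic reductions for every $p$. For prime $p$, they obtain either quadrics with coefficients in a growing extension of $\FF_p$, or forms over $\FF_p$ of linearly growing degree. They ask whether quadrics over $\FF_p$ are enough \cite[Sect.~3.2]{GKP10}. They also ask whether their randomized reduction from general systems to square systems can be derandomized \cite[Sect.~4]{GKP10}. To our knowledge both questions have remained open, and no lower bound of the order of the B\'ezout number was known.

\subsection*{Main Results and Proof Techniques}

In Section~\ref{sec:unit} we answer the first question in a strong form. A 3-CNF formula is mapped to a square system of integer quadratic trinomials whose resultant is $0$ if the formula is satisfiable and $\pm1$ otherwise (Theorem~\ref{thm:unit}). The usual way to reduce degrees introduces a product $z=uv$ through the equation $x_0z=uv$, which creates roots at infinity. We use $z^2=uv$ instead. This determines $z$ only up to sign, but it creates no root at infinity, and it is enough to express a conjunction.

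In Section~\ref{sec:square} we show that $\hhn(\FF_p)$ and $\hhnsq(\FF_p)$ are equivalent under deterministic many-one reductions (Theorem~\ref{thm:square}). The random coefficients of \cite{GKP10} are replaced by algebraic numbers of exponential degree, which short towers of quadrics define inside the system. Putting the equation of a field extension into the system is an idea of \cite{GKP10}. Replacing generic values by a rapidly growing sequence is also a known device, see for instance \cite{Koi97}. For comparison, the explicit constructions of Do\u gan, Tsigaridas and Zafeirakopoulos \cite{DTZ26} keep the original variables, but use several resultants and have polynomial size only for a fixed number of variables.

Section~\ref{sec:bezout} contains the main result. The reductions from Boolean satisfiability in \cite{GKP10}, like that of Theorem~\ref{thm:unit}, spend at least one variable per clause. We bring this cost down to $O(1/\log m)$ variables per clause (Theorem~\ref{thm:tight}). Under the strong exponential time hypothesis (SETH), this rules out time $O((d-\varepsilon)^N)$ in every degree $d\ge2$ and every characteristic (Theorem~\ref{thm:seth}). It matters here that roots are sought in the algebraic closure. For quadratic systems in $N$ variables, the existence of a root with coordinates in $\FF_2$ can be decided in randomized time $O(2^{0.6943N})$ \cite{LPTWY17,Din21}.

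To prove Theorem~\ref{thm:tight} we pack a group of clauses into one field element, multiply the elements of all groups, and guess the product. Packing coordinates into one number and guessing the result of the computation is an idea of Williams \cite{Wil18}, who used it for the orthogonal vectors problem. His argument relies on sums of nonnegative integers. Ours relies on unique factorization, which is available in every characteristic.

\section{Quadrics are $\NP$-hard in all characteristics at once}
\label{sec:unit}

\begin{theorem}\label{thm:unit}
Given a 3-CNF formula with $n$ variables and $m\ge1$ clauses, one can build in deterministic polynomial time a square system of $O(n+m)$ integer quadratic forms, each with at most three monomials and with coefficients $\pm1$, such that
\[
\Res=0\ \text{ if the formula is satisfiable,}\qquad \Res=\pm1\ \text{ otherwise.}
\]
\end{theorem}

\begin{proof}
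View a literal as a polynomial $x_i$ or $1-x_i$. For each clause $a\vee b\vee c$, take a new Boolean variable $u$ and the two polynomials
\[
a+b+u-ab-au-bu\qquad\text{and}\qquad 1-u+uc .
\]
Both take only the values $0$ and $1$ on Boolean inputs. If $a\vee b$ holds, both equal $1$ for $u=0$. If $a=b=0$, the first equals $u$, so both equal $1$ exactly when $u=c=1$. Thus the clause holds if and only if both polynomials equal $1$ for some $u$.

We obtain $M=2m$ polynomials in Boolean variables $x_1,\dots,x_{n+m}$. Homogenize them with a variable $x_0$ into quadratic forms $Q_1,\dots,Q_M$. With new variables $y_1,\dots,y_M,z_1,\dots,z_M$ and the convention $z_0=x_0$, consider the square system
\begin{equation}\label{eq:unit}
\left\{\begin{array}{l@{\qquad}l}
x_i^2-x_0x_i=0 & (1\le i\le n+m),\\
y_j^2-Q_j(\bar x)=0 & (1\le j\le M),\\
z_j^2-z_{j-1}y_j=0 & (1\le j\le M),\\
z_M^2-x_0^2=0.
\end{array}\right.
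\end{equation}
A satisfying assignment gives a root with $x_0=y_j=z_j=1$ for all $j$.

Conversely, take a nontrivial root over any algebraically closed field. If $x_0=0$, the equations force in turn all the $x_i$, $y_j$ and $z_j$ to vanish. So we may assume $x_0=1$. Then each $x_i$ is $0$ or $1$, and so is each $Q_j(\bar x)$. If $Q_j(\bar x)=0$ for some $j$, then $y_j=0$ and $z_j=\dots=z_M=0$, against the last equation. Hence all the $Q_j(\bar x)$ equal $1$ and the formula is satisfiable.

It remains to obtain trinomials. Expand $Q_j$, without collecting terms, as $T_1+\dots+T_t$, where $t=O(1)$ and each $T_i$ is a monomial with a sign. Replace $y_j^2-Q_j$ by the forms
\[
s_1^2-T_1,\qquad s_i^2-s_{i-1}^2-T_i\quad(2\le i\le t),
\]
where $s_1,\dots,s_{t-1}$ are new variables and $s_t=y_j$. The system stays square. The new equations imply $y_j^2=Q_j$, every solution of $y_j^2=Q_j$ extends to them, and $\bar x=\bar0$ forces all the $s_i$ to vanish.

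The final system thus has a nontrivial root in every characteristic if the formula is satisfiable, and in no characteristic otherwise.
\qed\end{proof}

\begin{corollary}
Let $p$ be zero or a prime. The problem $\hhnsq(\FF_p)$, restricted to quadratic forms with at most three monomials and coefficients $\pm1$, is $\NP$-hard under a deterministic reduction that does not depend on $p$.
\end{corollary}

The degree cannot be lowered further unless $\mathsf P=\NP$, since the resultant of linear forms is a determinant.

\section{Every homogeneous system reduces to a square one}
\label{sec:square}

We first construct constants that behave like generic ones. They will be used again in Section~\ref{sec:bezout}.

\subsection{Towers of quadrics}

Let
\[
q(T,S,Z)=\begin{cases}T^2-SZ&\text{if }p\ne2,\\ T^2+ST+Z^2&\text{if }p=2.\end{cases}
\]
The \emph{tower of height $H$ over a variable $z$} consists of new variables $w_1,\dots,w_H$ and of the forms $q(w_h,w_{h-1},z)$ for $1\le h\le H$, where $w_0$ stands for $-z$. Its coefficients are $\pm1$.

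Put $\Lambda_0=\{-1\}$, and let $\Lambda_h\subset\Fbar$ be the set of roots of the polynomials $q(T,\lambda,1)$ with $\lambda\in\Lambda_{h-1}$. The tower has a solution for every value of $z$. If $z=0$, all the $w_h$ vanish. If $z\ne0$, then $w_h/z\in\Lambda_h$ for all $h$. We set $h_0=0$ if $p\in\{0,2\}$, and $h_0=2\lceil\log_2p\rceil$ otherwise.

The next lemma is known. The tower for $p=2$ is due to Wiedemann \cite{Wie88}. We include the short proof.

\begin{lemma}\label{lem:tower}
There are fields $\FF_p=L_0\subseteq L_1\subseteq\cdots\subseteq\Fbar$ such that $\FF_p(\lambda)=L_h$ for every $\lambda\in\Lambda_h$, and $[L_h:L_{h-1}]=2$ for every $h>h_0$.
\end{lemma}

\begin{proof}
If $p\ne2$, then $\Lambda_h$ is the set of primitive $2^{h+1}$-th roots of unity, and we let $L_h$ be the field they generate. For $p=0$ it has degree $2^h$.

For odd $p$, the degree of $L_h$ is the order of $p$ modulo $2^{h+1}$, which is a power of two. Let $v\le h_0$ be the $2$-adic valuation of $p^2-1$. For $t\ge1$ we have $p^{2^t}+1\equiv2\pmod4$, so the valuation of $p^{2^t}-1$ is $v+t-1$. Hence $[L_h:\FF_p]=2^{h+2-v}$ for all $h\ge v$.

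For $p=2$, let $L_h$ be the field with $2^{2^h}$ elements and let $\Tr_h$ be its trace over $\FF_2$. We prove by induction that each $\lambda\in\Lambda_h$ generates $L_h$ and satisfies $\Tr_h(\lambda)=\Tr_h(1/\lambda)=1$. This is clear for $h=0$. For the induction step, substituting $T=\lambda S$ turns $T^2+\lambda T+1$ into $\lambda^2(S^2+S+\lambda^{-2})$. This is irreducible over $L_h$ because $\Tr_h(\lambda^{-2})=\Tr_h(1/\lambda)=1$. The roots $\alpha$ and $1/\alpha$ of $T^2+\lambda T+1$ are therefore conjugate over $L_h$, and their sum is $\lambda$. So $\alpha$ generates $L_{h+1}$, and $\Tr_{h+1}(\alpha)=\Tr_{h+1}(1/\alpha)=\Tr_h(\lambda)=1$.
\qed\end{proof}

\begin{lemma}\label{lem:generic}
Let $B\ge1$, and choose any $\lambda_i\in\Lambda_{h_0+iB}$ for $1\le i\le r$.
\begin{itemize}
\item[(a)] The field $L_{h_0+(i-1)B}$ contains $\lambda_1,\dots,\lambda_{i-1}$, and $\lambda_i$ has degree $2^B$ over it.
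\item[(b)] No nonzero polynomial over $\FF_p$ of degree less than $2^B$ in each variable vanishes at $(\lambda_1,\dots,\lambda_r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:tower}. For (b), view the polynomial as a polynomial in its last variable. By induction on $r$, it remains nonzero when $\lambda_1,\dots,\lambda_{r-1}$ are substituted for the other variables. By (a) it then cannot vanish at $\lambda_r$.
\qed\end{proof}

\subsection{The reduction}

It is classical that $n$ generic linear combinations of forms of the same degree in $n$ variables have the same zeros as the forms themselves. We need this for all choices of coefficients that the towers can produce. We use B\'ezout's inequality in the following form \cite{Hei83}: the common zero set of $i$ forms of degree $d$ in projective space has at most $d^i$ irreducible components.

\begin{lemma}\label{lem:bertini}
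Let $f_1,\dots,f_s\in\FF_p[x_1,\dots,x_n]$ be forms of degree $d\ge2$. Put $B=n\lceil\log_2d\rceil$ and $h(i,j)=h_0+((i-1)s+j)B$. For any choice of $\lambda_{ij}\in\Lambda_{h(i,j)}$, the forms
\[
g_i=\sum_{j=1}^s\lambda_{ij}f_j\qquad(1\le i\le n)
\]
have the same common zeros in $\PP^{n-1}(\Fbar)$ as $f_1,\dots,f_s$.
\end{lemma}

\begin{proof}
Let $V$ be the zero set of the $f_j$, and let $V_i\supseteq V$ be that of $g_1,\dots,g_i$, with $V_0=\PP^{n-1}$. We show by induction that every irreducible component of $V_i$ not contained in $V$ has dimension at most $n-1-i$. For $i=n$ this gives $V_n=V$. It suffices to prove that $g_i$ does not vanish identically on any component $C$ of $V_{i-1}$ with $C\not\subseteq V$.

Let $j$ be the largest index such that $f_j$ is not identically zero on $C$, and put $L=L_{h(i,j)-B}$. By Lemma~\ref{lem:generic}(a), $L$ contains the coefficients of $g_1,\dots,g_{i-1}$ as well as $\lambda_{i1},\dots,\lambda_{i,j-1}$. The group $\mathrm{Gal}(\Fbar/L)$ therefore permutes the components of $V_{i-1}$, and the orbit of $C$ has at most $d^{i-1}<2^B$ elements. Since $L$ is perfect, the orbit of $\lambda_{ij}$ has exactly $2^B$ elements. So some automorphism $\sigma$ in this group satisfies $\sigma(C)=C$ and $\sigma(\lambda_{ij})\ne\lambda_{ij}$.

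Suppose that $g_i$ vanishes on $C$. Then so does $G=\lambda_{i1}f_1+\dots+\lambda_{ij}f_j$, and so does $\sigma(G)$. But $\sigma(G)-G=(\sigma(\lambda_{ij})-\lambda_{ij})f_j$, which contradicts the choice of $j$.
\qed\end{proof}

\begin{theorem}\label{thm:square}
Let $p$ be zero or a prime, and let $f$ be a system of forms in $\FF_p[\bar x]$ of degree at most $d$, where $d\ge2$. One can build deterministically, in time polynomial in $h_0$, $\log d$ and the size of $f$, a square system of forms of degree at most $d$ in $\FF_p[\bar x,\bar u]$ whose roots over $\Fbar$ are exactly the points $(\bar a,\bar0)$ with $f(\bar a)=0$.

In particular, $\hhn(\FF_p)$ and $\hhnsq(\FF_p)$ are equivalent under deterministic polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
Replace each form $F$ of degree $e<d$ by the $n$ forms $x_1^{d-e}F,\dots,x_n^{d-e}F$. The roots do not change, and we now have forms $f_1,\dots,f_s$ of degree $d$. Let $B$ and $h(i,j)$ be as in Lemma~\ref{lem:bertini}, and put $H=h(n,s)$. The new system consists of
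\begin{itemize}
\item the forms $z_j^d-f_j(\bar x)$ for $1\le j\le s$, where the $z_j$ are new variables;
\item a tower $w_{j,1},\dots,w_{j,H}$ over each $z_j$;
\item the forms $G_i=\sum_{j=1}^s w_{j,h(i,j)}\,z_j^{d-1}$ for $1\le i\le n$.
\end{itemize}
It has $n+s+sH$ variables and as many forms. If $f(\bar a)=0$, then $(\bar a,\bar0)$ is a root.

Conversely, consider a root, and let $\bar a$ be the value of $\bar x$. For all $i$ and $j$ we have $w_{j,h(i,j)}=\lambda_{ij}z_j$ for some $\lambda_{ij}\in\Lambda_{h(i,j)}$; when $z_j=0$, any element of this set will do. The equation $G_i=0$ then reads $\sum_j\lambda_{ij}f_j(\bar a)=0$. If $\bar a\neq\bar0$, Lemma~\ref{lem:bertini} gives $f(\bar a)=0$, and this also holds if $\bar a=\bar0$. Hence all the $z_j$ vanish, and so do the towers above them.
\qed\end{proof}

\section{The B\'ezout number is a lower bound in any characteristic}
\label{sec:bezout}

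A \emph{$(d,k)$-formula} has variables $X_1,\dots,X_n$ with values in $\{1,\dots,d\}$. It is a conjunction of clauses, each of which is a disjunction of exactly $k$ conditions of the form $X_v\ne a$, with repetitions allowed. For $d=2$ this is a $k$-CNF formula.

\subsection{A reduction with few additional variables}

We need to compare two long products by means of quadrics, without creating roots at infinity.

\begin{lemma}\label{lem:product}
Let $x_0,y_1,\dots,y_r$ be distinct variables, with $r\ge1$, and let $e_1,\dots,e_r$ be powers of two with sum less than $2^c$. One can build, in time polynomial in $r$ and $c$, a sequence of at most $r+c$ new variables, with one form $z^2-uv$ for each new variable $z$. Here $u$ and $v$ are among $x_0$, the $y_i$ and the earlier new variables. For $x_0=1$, the last new variable $\rho$ has the following properties.
\begin{itemize}
\item[(a)] Every solution satisfies $\rho^{2^c}=\prod_iy_i^{e_i}$.
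\item[(b)] If $e_1=1$ and the $y_i$ are given nonzero values in $\Fbar$, then every value of $\rho$ satisfying this equation occurs in some solution.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the factors $y_i^{e_i}$. Add at most $c$ factors of the form $x_0^{2^j}$, so that the exponents sum to $2^c$. As long as there are several factors, the smallest exponent $e$ occurs an even number of times. Take two factors $u^e$ and $v^e$, introduce a variable $z$ with the form $z^2-uv$, and replace the two factors by $z^{2e}$. On any solution this preserves the product of the factors. After fewer than $r+c$ steps a single factor $\rho^{2^c}$ remains, which proves (a).

For (b), the steps form a binary tree with root $\rho$ whose leaves are the initial factors. First choose values, from the bottom up, for the nodes that are not on the path from the leaf $y_1$ to the root. These values are nonzero. Then go down the path from the prescribed value of $\rho$. At each node, the equation $z^2=uv$ determines the child on the path from the other child. This ends with a value $y_1'$ for the leaf. By (a) we have $y_1'\prod_{i\ge2}y_i^{e_i}=\rho^{2^c}$, so $y_1'=y_1$.
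\qed\end{proof}

\begin{theorem}\label{thm:tight}
Let $p$ be zero or a prime, and fix $d\ge2$ and $k\ge1$. Given a $(d,k)$-formula with $n$ variables and $m\ge2$ clauses, one can build in deterministic polynomial time a square system in
\[
N=n+O(m/\log m)
\]
variables that has a nontrivial root over $\Fbar$ if and only if the formula is satisfiable. The system consists of $n$ forms of degree $d$ and $N-n$ quadratic forms, all with coefficients in $\{0,1,-1\}$.
\end{theorem}

\begin{proof}
Put $\ell=\max(1,\lfloor(\log_dm)/(4k)\rfloor)$, $\kappa=k\ell$ and $\mu=\lceil m/\ell\rceil$. Repeating a clause if necessary, split the clauses into $\mu$ groups of $\ell$ clauses. List the conditions of group $t$, clause after clause, as
\[
X_{v(t,i)}\ne a(t,i)\qquad(1\le i\le\kappa).
\]

\medskip\noindent\emph{Patterns.}
Let $\Theta_0,\dots,\Theta_\kappa$ and $\Delta_1,\dots,\Delta_d$ be indeterminates. A \emph{pattern} is an integer polynomial
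\[
\sum_{i=1}^\kappa\Theta_i(\Delta_{b_i}-\Delta_{a_i})\qquad\text{with }a_i,b_i\in\{1,\dots,d\}.
\]
The indeterminate $\Theta_i$ occurs in it if and only if $a_i\ne b_i$, and this remains true modulo $p$. A pattern is \emph{good} if, for each $0\le j<\ell$, at least one of $\Theta_{jk+1},\dots,\Theta_{jk+k}$ occurs in it. The set $\Good$ of good patterns is nonempty, and $|\Good|\le d^{2\kappa}=O(\sqrt m)$.

An assignment $\xi\in\{1,\dots,d\}^n$ gives group $t$ the pattern
\[
u_t(\xi)=\sum_{i=1}^\kappa\Theta_i\bigl(\Delta_{\xi_{v(t,i)}}-\Delta_{a(t,i)}\bigr).
\]
It satisfies the clauses of this group if and only if $u_t(\xi)$ is good. We claim that $\xi$ satisfies the formula if and only if there are integers $\nu_g\ge0$ such that
\begin{equation}\label{eq:identity}
\prod_{t=1}^\mu\bigl(\Theta_0+u_t(\xi)\bigr)=\prod_{g\in\Good}(\Theta_0+g)^{\nu_g}\qquad\text{in }\FF_p[\Theta,\Delta].
\end{equation}
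Indeed, if all the $u_t(\xi)$ are good, let $\nu_g$ be the number of groups with pattern $g$. Conversely, both sides of \eqref{eq:identity} are products of monic linear polynomials in $\Theta_0$ over an integral domain. So each $u_t(\xi)$ agrees modulo $p$ with a good pattern, and is therefore good.

The system will guess the $\nu_g$ in binary and test \eqref{eq:identity} at one point supplied by a tower.

\medskip\noindent\emph{The system.}
Put $J=\lfloor\log_2\mu\rfloor$, and let $c$ be the least integer with $2^c\ge2\mu|\Good|$. Then
\begin{equation}\label{eq:weights}
\mu<2^c\qquad\text{and}\qquad|\Good|\,(2^{J+1}-1)<2^c .
\end{equation}
The system has a variable $x_0$, and is made of the following parts.
\begin{enumerate}
\item A tower $w_1,\dots,w_H$ over $x_0$, with $H=h_0+(\kappa+1+d)c$. We write $\theta_0,\dots,\theta_\kappa,\delta_1,\dots,\delta_d$ for the variables $w_{h_0+c},w_{h_0+2c},\dots,w_H$.
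\item For $1\le v\le n$, a variable $x_v$ and the form $\prod_{a=1}^d(x_v-\delta_a)$.
\item For $1\le t\le\mu$, a variable $y_t$ and the form
\[
y_t^2-\theta_0x_0-\sum_{i=1}^\kappa\theta_i\bigl(x_{v(t,i)}-\delta_{a(t,i)}\bigr).
\]
\item For $g\in\Good$, a variable $s_g$ and the form $s_g^2-\theta_0x_0-g(\theta,\delta)$.
\item For $g\in\Good$ and $0\le j\le J$, a variable $s_{g,j}$ and the form $(s_{g,j}-x_0)(s_{g,j}-s_g)$.
\item The variables and forms of Lemma~\ref{lem:product} for the product $\prod_ty_t$, with last variable $\rho$, and those for the product $\prod_{g,j}s_{g,j}^{2^j}$, with last variable $\rho'$. The lemma applies to both with the same $c$, by \eqref{eq:weights}.
\item The form $\rho^2-\rho'^2$.
\end{enumerate}
Parts 1 to 6 introduce one form per variable, and the last form compensates for $x_0$. So the system is square. Its degrees and coefficients are as stated. Since $c$, $J$ and $\kappa$ are $O(\log m)$, the number of variables is
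\[
n+2\mu+O\bigl(H+c+|\Good|(J+1)\bigr)=n+O(m/\log m).
\]

\medskip\noindent\emph{From a root to an assignment.}
Consider a nontrivial root. If $x_0=0$, parts 1 to 6 force all the other variables to vanish, one after the other. So we may assume $x_0=1$. Lemma~\ref{lem:generic}(b), with $B=c$, then applies to the point $(\theta,\delta)$.

By part 2, there is an assignment $\xi$ such that $x_v=\delta_{\xi_v}$ for all $v$. By part 3, $y_t^2$ is the value of $\Theta_0+u_t(\xi)$ at $(\theta,\delta)$. By part 5, each $s_{g,j}$ equals $1$ or $s_g$. Let $\nu_g$ be the sum of the $2^j$ over the indices $j$ with $s_{g,j}\ne1$. Parts 6 and 7 give
\[
\prod_ty_t=\rho^{2^c}=\rho'^{2^c}=\prod_gs_g^{\nu_g}.
\]
Squaring shows that the two sides of \eqref{eq:identity} take the same value at $(\theta,\delta)$. Each of their factors has degree at most $1$ in each indeterminate. By \eqref{eq:weights}, both sides therefore have degree less than $2^c$ in each indeterminate. By Lemma~\ref{lem:generic}(b) they are equal as polynomials, so $\xi$ satisfies the formula.

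\medskip\noindent\emph{From an assignment to a root.}
Let $\xi$ satisfy the formula. Set $x_0=1$, take any solution of the tower, and put $x_v=\delta_{\xi_v}$. Choose the $s_g$ so as to satisfy part 4. They are nonzero by Lemma~\ref{lem:generic}(b). Put $y_t=s_{u_t(\xi)}$, which satisfies part 3.

Let $\nu_g\le\mu<2^{J+1}$ be the number of groups with pattern $g$. Put $s_{g,j}=s_g$ if the binary digit of weight $2^j$ in $\nu_g$ is $1$, and $s_{g,j}=1$ otherwise. Then $\prod_ty_t=\prod_{g,j}s_{g,j}^{2^j}$. Take any solution of the forms that define $\rho'$, by extracting square roots successively. By Lemma~\ref{lem:product}(a), we have $\rho'^{2^c}=\prod_ty_t$. By Lemma~\ref{lem:product}(b), the forms that define $\rho$ have a solution with $\rho=\rho'$. This is a nontrivial root of the whole system.
\qed\end{proof}

\subsection{The lower bound}

SETH \cite{IP01} asserts that for every $\eta>0$ there is a $k$ such that $k$-SAT on $n$ variables cannot be solved in time $O(2^{(1-\eta)n})$. We also use the sparsification lemma \cite{IPZ01}. It states that for all $k$ and $\tau>0$ there is a constant $C$ with the following property: any $k$-CNF formula on $n$ variables can be rewritten, in time $2^{\tau n}n^{O(1)}$, as a disjunction of at most $2^{\tau n}$ $k$-CNF formulas on the same variables, each with at most $Cn$ clauses.

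\begin{theorem}\label{thm:seth}
Let $p$ be zero or a prime, let $d\ge2$, and let $0<\varepsilon<d-1$. Under SETH, the following problem cannot be solved in time $O((d-\varepsilon)^N)$:
\begin{itemize}
\item[-] INPUT: $N$ forms of degree at most $d$ in $N$ variables over $\FF_p$, with coefficients in $\{0,1,-1\}$.
\item[-] QUESTION: is their resultant equal to zero?
\end{itemize}
For $d=2$, all the forms can be required to be quadratic.
\end{theorem}

\begin{proof}
Write $d-\varepsilon=d^{1-\eta}$ with $0<\eta<1$, and suppose that such an algorithm exists. Put $\tau=\eta/4$. Choose an integer $\gamma$ such that $\beta=\lfloor\gamma\log_2d\rfloor$ is at least $1/\tau$, and fix a surjection from $\{1,\dots,d\}^\gamma$ onto $\{0,1\}^\beta$.

Let $k$ be arbitrary, and take a $k$-CNF formula on $n_0$ variables. Sparsify it into at most $2^{\tau n_0}$ formulas with $O(n_0)$ clauses. In each of them, cut the variables into blocks of at most $\beta$ bits, and represent each block by $\gamma$ variables with values in $\{1,\dots,d\}$ through the surjection. The number of new variables is $n=\gamma\lceil n_0/\beta\rceil$. Since $d^\gamma<2^{\beta+1}$, we have $d^n=O(2^{(1+\tau)n_0})$.

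A Boolean clause depends on at most $k\gamma$ of the new variables. Forbidding each tuple of values that falsifies it, we express it by at most $d^{k\gamma}$ clauses of a $(d,k\gamma)$-formula. We thus obtain an equisatisfiable $(d,k\gamma)$-formula with $n$ variables and $O(n)$ clauses. Theorem~\ref{thm:tight} turns it into a square system with $N=n+o(n)$.

Running the algorithm on all these systems decides the original formula in time
\[
2^{(\tau+(1-\eta)(1+\tau)+o(1))n_0}\le2^{(1-\eta/2+o(1))n_0}.
\]
As $\eta$ does not depend on $k$, this contradicts SETH.
\qed\end{proof}

All the reductions are deterministic. The same bound therefore holds for randomized algorithms under the randomized version of SETH.

\section{Final remarks}

Under SETH, testing the resultant of $N$ forms of fixed degree at most $d$ takes time between $d^{(1-o(1))N}$ and $d^{O(N)}$. We have not given an algorithm that attains the exponent $1$.

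Theorems~\ref{thm:unit} and~\ref{thm:tight} are incomparable. The first produces one system for all characteristics, at the cost of a constant factor in the number of variables. The second loses only a lower-order term on sparse formulas, but its tower depends on $p$. We do not know whether $n+o(n)$ integer quadrics with resultant $0$ or $\pm1$ can be obtained. Note also that the derandomization of Theorem~\ref{thm:square} introduces new variables, whereas the randomized reduction of \cite{GKP10} does not.

Finally, we have not determined the complexity class of the problem in positive characteristic. It is $\NP$-hard, and it lies in the counting hierarchy \cite{AGS26}. By Theorem~\ref{thm:square}, restricting a homogeneous system to be square does not make it easier. Whether non-homogeneous systems over $\Fbar$ also reduce to the resultant is left open.

\end{document}
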